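\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\cnt}{cnt}
\DeclareMathOperator{\dt}{dt}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Finishing a Game of Mastermind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Mastermind with $n$ positions and $k$ colors after an arbitrary list of guesses has been answered. Let $2^L$ be the number of codes that are still possible, and let $K$ be the number of guesses needed merely to try the colors that are possible but untried. We show that the optimal expected number of further guesses is $\Theta(K+L/\log n)$, provided the list has polynomial length and $K+L\ge n^{\varepsilon}$. For the empty board this is the theorem of Martinsson and Su, which sharpened the $O(n\log\log n)$ bound of Doerr, Doerr, Sp\"ohel, and Thomas for $k=n$. We then show that exactly optimal play is intractable: deciding whether Codebreaker can force a win within a given number of further guesses is PSPACE-complete. This settles a problem left open by Viglietta in 2012. Both results hold with black pegs only and with black and white pegs.
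\end{abstract}

\section{Introduction}

Mastermind is a model problem for search with numerical feedback. Two questions about it have been pursued for decades. How many guesses are needed, and how hard is it to play optimally?

For a game that starts from the empty board, the first question has been settled up to constant factors \cite{ER,Chv,DDST,MS}. The strategies in these works choose every guess themselves, so they control the form of their knowledge. A player or a search heuristic in the middle of a game is in a more general situation. The answers received so far form a system of constraints, which may encode an arbitrary Boolean circuit. In this paper we address both questions in that generality.

\subsection{Mastermind}

Write $[k]=\{1,\dots,k\}$, assume $k\ge2$, and take logarithms to base two. Codemaker hides a code $z\in[k]^n$, and Codebreaker makes guesses $x\in[k]^n$ until he guesses $z$. In the \emph{black-peg game} she answers $x$ with $\eq(z,x)=|\{i:z_i=x_i\}|$ black pegs. In the \emph{classic game} she adds white pegs, so that the total number of pegs is
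\begin{equation}\label{eq:total}
\sum_{c\in[k]}\min\{\cnt_z(c),\cnt_x(c)\},
\end{equation}
where $\cnt_x(c)$ is the number of occurrences of $c$ in $x$.

A \emph{history} $H$ is a list of $q\ge0$ guesses with their answers. Let $S$ be the set of codes consistent with $H$. We assume $S\ne\emptyset$ and put $L=\log|S|$. For a randomized strategy, consider the largest expected number of further guesses over all secrets in $S$. Its minimum over all strategies is denoted by $b(H)$ in the black-peg game and by $bw(H)$ in the classic game.

\subsection{Previous Results}

From the empty board, counting shows that $\Omega(n\log k/\log n)$ guesses are necessary. Erd\H os and R\'enyi \cite{ER} matched this for $k=2$, and Chv\'atal \cite{Chv} did so for $k\le n^{1-\varepsilon}$. For $k=n$, Doerr, Doerr, Sp\"ohel, and Thomas \cite{DDST} lowered the upper bound from $O(n\log n)$ to $O(n\log\log n)$. They also reduced the classic game to the black-peg game. Martinsson and Su \cite{MS} reached $O(n)$ and concluded that the value of the empty board is
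\[
\Theta(k+n\log k/\log n)\ \text{ with black pegs},\qquad \Theta(k/n+n\log k/\log n)\ \text{ in the classic game}.
\]
Martinsson \cite{Mar} gave deterministic strategies within a general framework for queries with integer feedback.

General histories have been studied from the computational side. Deciding whether $S\neq\emptyset$ is NP-complete \cite{SZ,Goo}, and Viglietta \cite{Vig} proved that computing $|S|$ is $\#$P-complete. These results concern the set of consistent codes. The complexity of the game itself, that is, of deciding whether Codebreaker can win within a given number of guesses, was left open in \cite{Vig}.

\subsection{Our Contribution}

Our first result determines the value of a history up to a constant factor. There are two evident obstacles to a fast win. An answer carries only $O(\log n)$ bits, and colors that have never been tried must be scanned. Let $K$ be the length of this scan, defined precisely in Theorems~\ref{thm:black} and~\ref{thm:classic}. We prove that there is no third obstacle. For every fixed $\varepsilon>0$, if $q\le n^{O(1)}$ and $K+L\ge n^\varepsilon$, then the value of the history is
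\[
\Theta(K+L/\log n)
\]
in both versions of the game. The correlations between positions, however complicated, cost only a constant factor. Histories with $K+L<n^\varepsilon$ can be finished in $O(n^\varepsilon)$ guesses anyway.

The proof applies to more than histories. If the secret is known to come from an \emph{arbitrary} list of $2^L$ words, then $k+O(L/\log L+\operatorname{polylog}(nk))$ guesses suffice in expectation. Our strategies economize on guesses only and are not computationally efficient.

Our second result is that the game is PSPACE-complete in both versions (Theorem~\ref{thm:pspace}). With black pegs this holds already for $k=n$. Here the measure is the number of guesses that Codebreaker can guarantee. Our reductions use a growing number of colors, and the case of a fixed number of colors remains open.

\subsection{Related Work}

Optimal play on the commercial board was determined by Knuth \cite{Knu} for the worst case and by Koyama and Lai \cite{KL} for the average case.

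We use several earlier ideas. Lemma~\ref{lem:tokens} is the token procedure of Martinsson and Su \cite{MS}, which builds on the coin-weighing scheme of Cantor and Mills \cite{CM}. The union bound in Lemma~\ref{lem:weigh} follows \cite{ER,Chv}. Isolating a single correct peg by random sampling appears in \cite{DDST,MS}, and the color queries of Section~\ref{sec:classic} come from \cite{DDST}. Our reductions start from a theorem of Loff and Milovanov \cite{LM} on decision trees. One of them stores a variable in two complementary positions, as in \cite{Vig}.

\subsection{Organization of this paper}

Section~\ref{sec:black} gives the strategy for the black-peg game, and Section~\ref{sec:classic} extends it to the classic game. Section~\ref{sec:pspace}, which can be read independently, proves PSPACE-completeness.

\section{The Value of a Black-Peg History}\label{sec:black}

A \emph{cell} is a pair $(i,c)\in[n]\times[k]$. We regard codes and guesses as sets of $n$ cells, and call a cell \emph{true} if it belongs to the secret. From now on, all implied constants are absolute.

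\begin{theorem}\label{thm:black}
Let $H$ be a black-peg history with $q$ guesses. Let $K$ be the largest size of a subset of $S$ whose codes agree outside a single position. Then
\begin{equation}\label{eq:main}
\Omega\Big(K+\frac{L}{\log(n+1)}\Big)\le b(H)\le K+O\Big(\frac{L}{\log(L+2)}+\log^{17}\big(2n(q+K)\big)\Big).
\end{equation}
\end{theorem}

We deduce this from the following statement, in which $S$ need not come from a history.

\begin{theorem}\label{thm:cover}
Suppose that the secret is known to lie in a set $S\subseteq[k]^n$ of size $2^L$. Suppose also that $q$ guesses have been answered, and that every cell of every code in $S$ occurs in one of them. Then Codebreaker can win with an expected number of $O(L/\log(L+2)+\log^{17}(2nq))$ further guesses.
\end{theorem}

The $k$ monochromatic guesses contain every cell. This gives the bound for word lists stated in the introduction.

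\subsection{Main Ideas}

The procedure of Martinsson and Su can be used to locate many true cells at a constant cost per cell. In a general history this is not enough. There are $n$ true cells to find, while $L$ may be far smaller than $n$, and a newly found cell may have been predictable from the earlier ones.

We therefore find a batch of \emph{random} true cells and examine them in order. Suppose first that many of them were unlikely, given their predecessors. Then the set of possible codes has shrunk enough to pay for the batch.

Otherwise, with high probability, a constant fraction of all missing true cells are likely ones. Each position has few likely cells, so Codebreaker can examine them all by coin weighing. The part of this cost that is not paid for by information is a fixed overhead. He incurs it rarely, because it usually removes a constant fraction of the missing cells, measured with suitable weights.

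\subsection{Precise Description of Codebreaker's Strategy}

We work in the setting of Theorem~\ref{thm:cover}. Let $t$ be the smallest power of two with
\[
t\ge\max\{2,\ \log(2nq),\ L^{1/18}\},\qquad\text{and put}\qquad m=t^3,\quad M=t^4.
\]
A \emph{candidate} is a code in $S$ that is consistent with all answers so far. If a stretch of play divides the number of candidates by $2^g$, we call $g$ its \emph{gain}. The gains of disjoint stretches add up to at most $L$.

\subsubsection{Coin Weighing at a Cost Proportional to the Gain}

\begin{lemma}\label{lem:weigh}
Let every code determine an integer vector $a$ with at most $n$ entries, all in $[-n,n]$. Suppose that, for the vector of the secret, $O(1)$ guesses suffice to learn any subset sum $\sum_{i\in I}a_i$, and also to decide whether $a$ equals any given vector. Then Codebreaker can determine $a$ with $O(t^3+g/\log t)$ guesses, where $g$ is the gain of these guesses.
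\end{lemma}

\begin{proof}
There are at most $(4n^2)^{t^2}\le 2^{2t^3}$ nonzero difference vectors with at most $t^2$ nonzero entries. Each has sum zero on a uniformly random set $I$ with probability at most $1/2$. Hence there are $2t^3+1$ sets such that each of these vectors has a nonzero sum on one of them. Codebreaker asks for the corresponding sums. Afterwards, the vectors of any two candidates are either equal or differ in more than $t^2$ entries.

By Erd\H os's Littlewood--Offord inequality \cite{Erd}, a real vector with $d$ nonzero entries has sum zero on a random set with probability at most $\binom{d}{\lfloor d/2\rfloor}2^{-d}\le d^{-1/2}$. So if there are $s$ candidates, some set $I$ gives equal sums to at most $s^2/t$ ordered pairs of candidates with different vectors.

Codebreaker asks for the sum on $I$. He then tests whether $a$ is the most frequent vector among the candidates that are left. Let $s'$ be the number of those with another vector. Each of them forms a pair of the above kind with at least $s'$ candidates, so $s'\le s/\sqrt t$. Thus a round of $O(1)$ guesses either determines $a$ or has gain at least $\frac12\log t$. He repeats such rounds until he succeeds.
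\end{proof}

Codebreaker first applies the lemma to $a_i=\mathbf 1[z_i=1]-\mathbf 1[z_i=2]$. To obtain the sum on $I$, he guesses $1$ on $I$ and $2$ elsewhere, and subtracts the answer to $(2,\dots,2)$. Two monochromatic guesses give the numbers of entries $1$ and $-1$. With these, he can test a given vector by asking for the sums on its positive and on its negative support. He thus learns where color $1$ occurs.

A \emph{partial guess} is a set of cells with at most one cell per position. Its \emph{score} is the number of its true cells. From now on a score costs one guess, since Codebreaker can fill the unused positions with color $1$ and subtract their contribution.

Lemma~\ref{lem:weigh} now applies to the indicator vector of the true cells of a partial guess. An equality test needs only the total score and the score of the proposed support. So he can identify all true cells of a partial guess with $O(t^3+g/\log t)$ guesses. We call this \emph{reading} it.

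\subsubsection{Locating Tokens}

A \emph{token} is a partial guess with score $1$. Suppose that the positions are divided into $m$ \emph{buckets}. A token is \emph{located} in the bucket that contains its true cell.

A \emph{question} assigns one token and one sign to each of some buckets. Its answer is the sum of the signs of those buckets in which the assigned token is located. Restricting each token to its assigned buckets, we see that the positive terms form a partial guess, and so do the negative terms. Hence a question costs two guesses.

\begin{lemma}[Martinsson and Su \cite{MS}]\label{lem:tokens}
If at most $\lambda$ tokens are located in each bucket, then $9\lambda m$ questions suffice to find the buckets of all tokens. The procedure does not need to know $\lambda$.
\end{lemma}

\begin{proof}
We include the proof, since \cite{MS} treats the case $\lambda=1$. Make the buckets the leaves of a complete binary tree, and place all tokens at the root. A \emph{step} moves a token to the child above its bucket. It takes one question with answer $0$ or $1$, in which the token is assigned to all buckets below the left child. A subtree $\mathcal T$ with $h$ leaves never holds more than $\lambda h$ tokens.

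To \emph{prepare} $\mathcal T$, whose tokens are all at its root, do nothing if $h=1$. Otherwise make a step for every token at the root. If $h\ge4$, also make a step for every token at the left child, and then prepare its subtrees $\mathcal T_{LL}$ and $\mathcal T_{LR}$. By induction this takes at most $\lambda h+\lambda h/2+2\cdot3\lambda h/4=3\lambda h$ steps.

To \emph{solve} a prepared $\mathcal T$, do nothing if $h\le2$. Otherwise solve $\mathcal T_{LL}$, solve $\mathcal T_{LR}$, and prepare the right subtree $\mathcal T_R$, all in parallel. Then solve $\mathcal T_R$.

At each parallel move there are three questions on disjoint sets of buckets, some possibly empty. Let their answers be $u$, $v$, and $w\in\{0,1\}$. The two questions with answers $u+v+w$ and $u-v$ determine all three, because $w$ is the parity of their sum. By induction, solving takes at most
\[
2\max\{6\lambda h/4,\ 3\lambda h/2\}+6\lambda h/2=6\lambda h
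\]
questions. Preparing and solving the whole tree moves every token to a leaf.
\end{proof}

\subsubsection{The Phases}

A true cell is \emph{found} once it has been identified in one of the phases below. The \emph{blocks} are the $q$ given guesses with all found cells removed. A block is \emph{active} if it contains a true cell. The given answers tell Codebreaker which blocks are active. When none is, he has found all true cells and guesses the secret.

As long as some block is active, he plays the following phase. Let $S_0$ be the set of candidates at its start.

\begin{enumerate}
\item Draw $M$ tokens independently, as follows. Choose an active block uniformly at random and ask for its score $r$. Keep each of its cells independently with probability $1/r$, and ask for the score of the resulting subset. Repeat the sampling from this block until the score is $1$. Let $\gamma_1,\dots,\gamma_M$ be the true cells of the tokens, which are not yet known.

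\item Put every position into one of $m$ buckets, uniformly and independently. Find the buckets of the tokens by Lemma~\ref{lem:tokens}. Let $\lambda$ be the largest number of tokens located in one bucket.

\item Restrict every token to its bucket. Group the restricted tokens into $\lambda$ partial guesses, each using at most one token per bucket, and read these. This finds $\gamma_1,\dots,\gamma_M$.

\item Let $S_j$ be the set of codes in $S_0$ that contain $\gamma_1,\dots,\gamma_j$. Call a cell \emph{$j$-likely} if it lies in at least $|S_{j-1}|/t$ codes of $S_{j-1}$. Call $j\in[M]$ \emph{surprising} if $\gamma_j$ is not $j$-likely. If fewer than $M/2$ indices are surprising, read all $j$-likely cells for all $j\in[M]$.
\end{enumerate}

A position has at most $t$ cells that are $j$-likely. So step~4 reads at most $Mt$ partial guesses. Every phase finds a new true cell, so there are at most $n$ phases.

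\subsection{Proofs of Theorems~\ref{thm:black} and~\ref{thm:cover}}

Fix the secret and condition on the play before a phase. Suppose that there are $A$ active blocks, and that block $s$ has $r_s$ true cells. By symmetry, the cells $\gamma_1,\dots,\gamma_M$ are independent with distribution
\[
w(\gamma)=\frac1A\sum_{s:\ \gamma\text{ lies in block }s}\frac1{r_s}
\]
on the true cells not yet found. Let $D$ be the total $w$-weight of the cells found in the phase, and let $g$ be the gain of the phase.

\begin{claim}\label{cl:phase}
The expected number of guesses in the phase is $O(\E[g]/\log t+t^{15}\,\E[D])$.
\end{claim}

\begin{proof}
A sample in step~1 has score $1$ with probability $(1-1/r)^{r-1}\ge1/e$. So step~1 takes $O(M)$ guesses in expectation.

Steps~2 and~3 take $O(\lambda t^3+g/\log t)$ guesses. If the $\gamma_j$ are distinct, they lie in distinct positions and fall into independent buckets. The mean load is then $M/m=t$, and Chernoff's bound gives $\E[\lambda]\le2t+Mm\,e^{-t/3}=O(t)$. The probability that they are not distinct is at most
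\[
M^2\sum_\gamma w(\gamma)^2=M^2\,\E[w(\gamma_1)]\le M^2\,\E[D],
\]
because $\gamma_1$ is found. Since always $\lambda\le M$, we obtain $\E[\lambda t^3]=O(M+t^{15}\E[D])$.

Let $F$ be the event that fewer than $M/2$ indices are surprising. Step~4 takes $O(t^8+g/\log t)$ guesses if $F$ occurs, and none otherwise. Let $p_j$ be the $w$-weight of the $j$-likely true cells. It is determined by $\gamma_1,\dots,\gamma_{j-1}$, and it equals the conditional probability that $j$ is not surprising.

If $F$ occurs and some $p_j\ge1/8$, then $D\ge1/8$. If $F$ occurs and all $p_j<1/8$, then there are $M/2$ indices $j$ that are not surprising although $p_j<1/8$. For a fixed set of $M/2$ indices this has probability at most $8^{-M/2}$, and there are at most $2^M$ such sets. Therefore
\begin{equation}\label{eq:F}
\Pr[F]\le8\,\E[D]+2^{-M/2}.
\end{equation}
As $t^82^{-M/2}=O(1)$, the expected cost of the phase is $O(M+t^{15}\E[D]+\E[g]/\log t)$.

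It remains to absorb the term $M$. Every surprising index satisfies $|S_j|<|S_{j-1}|/t$, and after the phase all candidates lie in $S_M$. So $g\ge\frac M2\log t$ unless $F$ occurs. Together with \eqref{eq:F} this gives
\[
M/2\le M(1-2^{-M/2})\le2\,\E[g]/\log t+8M\,\E[D].\qedhere
\]
\end{proof}

\begin{claim}\label{cl:potential}
The values $D$ of all phases add up to $O(t^2)$.
\end{claim}

\begin{proof}
Let $\Phi=\sum_s(1+\frac12+\dots+\frac1{r_s})$, where the sum is over the active blocks. Then $1\le\Phi\le A(1+\ln n)\le At$ at the start of every phase. Finding $f_s$ true cells of block $s$ lowers its term by at least $f_s/r_s$. So a phase lowers $\Phi$ by at least $AD\ge D\Phi/t$. Initially $\Phi\le qt$. Hence the phases before the last contribute at most $t\ln(qt)=O(t^2)$, and the last contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Sum Claim~\ref{cl:phase} over all phases and apply Claim~\ref{cl:potential}. Including the search for color $1$ and the final guess, the expected number of guesses is $O(L/\log t+t^{17})$. By the choice of $t$, this is the stated bound.
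\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:black}]
Suppose that some code in $S$ has, at position $i$, a color that was never guessed there. Every other color never guessed there can replace it without changing an answer. So there are at most $K$ such colors. Hence $K$ additional guesses can cover all uncovered cells of codes in $S$. Theorem~\ref{thm:cover}, with $q+K$ in place of $q$, gives the upper bound.

For the lower bound it suffices to consider deterministic strategies against a random secret. A deterministic strategy guesses at most $(n+1)^j$ different codes in its first $j$ moves, over all sequences of answers. A uniform secret from $S$ therefore needs $\Omega(L/\log(n+1))$ guesses in expectation.

Now take a uniform secret among $K$ codes that agree outside position $i$. An answer reveals only whether the guess is right at position $i$. So at least $K/2$ guesses are needed in expectation.
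\end{proof}

\section{Histories with Black and White Pegs}\label{sec:classic}

With white pegs, Codebreaker can scan $n$ new colors in one guess. Apart from this, the answer is the same.

\begin{theorem}\label{thm:classic}
Let $H$ be a history of the classic game with $q$ guesses, and let $k'$ be the number of colors that occur in none of them. Put $K=\lceil k'/n\rceil$ if some code in $S$ uses such a color, and $K=1$ otherwise. Then $bw(H)$ satisfies the bounds \eqref{eq:main}.
\end{theorem}

The plan is to learn the multiplicities of all colors and then apply Theorem~\ref{thm:cover}. Define $t,m,M$ as before, with $q+K$ in place of $q$. Call a \emph{color} true if it occurs in the secret.

One monochromatic guess gives $\cnt_z(1)$, after which color $1$ can serve as a filler. By \eqref{eq:total}, one guess then gives $\sum_{c\ne1}\min\{\cnt_z(c),v_c\}$ for any nonnegative integers $v_c$ with sum at most $n$. In particular, it gives the number of true colors in any set of at most $n$ colors other than $1$. So Lemma~\ref{lem:weigh} allows us to read such a set.

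\begin{lemma}\label{lem:mult}
The multiplicities of any given set of true colors can be determined with $O(t^4+g/\log t)$ guesses, where $g$ is the gain of these guesses.
\end{lemma}

\begin{proof}
For $j=1,2,4,\dots$ up to $n$, let $C_j$ consist of the given colors $c\neq1$ with $\cnt_z(c)\ge j$. Then $|C_j|\le n/j$. Knowing $C_j$, apply Lemma~\ref{lem:weigh} to $a_c=\min\{\cnt_z(c),2j\}$ for $c\in C_j$.

A subset sum needs $\min\{2j,n\}$ copies of each color in the subset, and these fit into four guesses. A vector $v$ with entries between $0$ and $\min\{2j,n\}$ equals $a$ if and only if
\[
\sum_c\min\{\cnt_z(c),v_c\}=\sum_cv_c=\sum_ca_c,
\]
which can also be tested with $O(1)$ guesses. The vector $a$ determines $C_{2j}$ and the multiplicities of the other colors in $C_j$. There are at most $t$ values of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classic}]
The counting lower bound holds as before, since there are at most $(n+1)^2$ answers. Suppose that some code in $S$ uses unguessed colors. Replace all of them by a single unguessed color $c$, chosen uniformly at random. The resulting code lies in $S$, and the answers do not depend on $c$ until $c$ occurs in a guess. This takes $\Omega(K)$ guesses in expectation.

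For the upper bound, Codebreaker first makes $K$ guesses so that every color of every code in $S$ has occurred in some guess. A block is now the set of colors of one of these $q+K$ guesses, without color $1$ and without the true colors found so far. If he knows the multiplicities of the found colors, then \eqref{eq:total} tells him which blocks still contain a true color.

If $n<t^4$, he repeatedly finds a true color by binary search in an active block and asks for its multiplicity. This takes $O(nt)=O(t^5)$ guesses in total.

If $n\ge t^4$, he plays the phases of Section~\ref{sec:black} with colors in the role of cells, and with sets of at most $n$ colors in the role of partial guesses. Three details change.

\begin{itemize}
\item In step~2 the colors are put into random buckets. Suppose that no token has more than $2n/m$ colors in any bucket. Then the colors involved in a question, or in one of the $\lambda$ groups of step~3, can be split into two sets of size at most $n$. This doubles the cost bound. Since $n/m\ge t$, the assumption fails with probability at most $Mm\,e^{-t/3}$. In that event $m$ sets suffice, so its contribution to the expected cost is $t^{O(1)}e^{-t/3}=O(1)$.

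\item In step~4 there are at most $nt$ colors that are $j$-likely, so they again form at most $t$ sets.

\item At the end of each phase he applies Lemma~\ref{lem:mult} to the newly found colors. This costs $O(M+g/\log t)$ guesses.
\end{itemize}

The proofs of Claims~\ref{cl:phase} and~\ref{cl:potential} are otherwise unchanged. So he learns all multiplicities with an expected number of $O(L/\log t+t^{17})$ guesses.

He now knows, without asking, the answers to the at most $n$ monochromatic guesses in the true colors. These guesses contain every cell of every candidate. Theorem~\ref{thm:cover} completes the proof.
\end{proof}

\section{The Complexity of Optimal Play}\label{sec:pspace}

\begin{theorem}\label{thm:pspace}
The following problem is PSPACE-complete, both for the black-peg game and for the classic game. Given $n,k,T$ in unary and a history, decide whether Codebreaker has a strategy that is certain to guess the secret within $T$ further guesses. For the black-peg game this remains true when $k=n$.
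\end{theorem}

The problem is in PSPACE because it is decided by an alternating polynomial-time algorithm. The algorithm chooses $T$ guesses existentially and their answers universally. It then checks, again universally, that every consistent code is one of the guesses.

For $f:\{0,1\}^N\to\{0,1\}$, let $\dt(f)$ be the least depth of a decision tree for $f$. We reduce from the following problem.

\begin{theorem}[Loff and Milovanov \cite{LM}]
Given a Boolean circuit for $f$ and an integer $B$, it is PSPACE-hard to decide whether $\dt(f)\le B$.
\end{theorem}

We may assume $0\le B<N$. If $\dt(f)>B$, then an adversary can answer any $B$ queries to input bits so that $f$ remains nonconstant on the inputs consistent with the answers. We call this the \emph{tree adversary}.

We describe circuits by \emph{clauses}. A clause states that exactly one of at most four literals on distinct wires is true. The gate $c=a\wedge b$ becomes the clauses
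\[
\{c,d,\neg a\},\qquad\{c,e,\neg b\},\qquad\{c,d,e,h\}
\]
with three new wires $d,e,h$, whose values are determined by $a$ and $b$. The clause $\{c,a\}$ expresses a negation, and a clause with one literal prescribes an output. So a circuit yields a system of clauses whose solutions correspond bijectively to the admissible inputs.

The difficulty is that a history exposes all wires of the circuit, and Codebreaker can read them quickly. Only the scan of untried colors is slow, so both reductions use it as a clock. Exactly one position of the secret, the \emph{mine}, takes its color from a large \emph{pool}. Codebreaker has barely enough guesses to scan the pool, and he must pay for reading the circuit out of the small surplus.

\subsection{Black Pegs}

Here the location of the mine is hidden. Trying a color outside the pool is fatal at almost every position that might be the mine. At one position, the switch, Codebreaker can afford $B$ such tries, and each of them can make one input bit safe to read. Once he knows the value of $f$, he can safely read a position that leads him to the mine.

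\subsubsection{The Construction}

The \emph{special positions} are four \emph{registers} $\rho_0,\dots,\rho_3$, two \emph{counters} $\tau_1,\tau_2$, the \emph{switch} $\sigma$, and two \emph{displays} $\delta_i,\delta_i'$ for every $i\in[N]$.

A \emph{setting} is a triple $(u,\theta,\mu)$. Here $u\in\{0,1\}^N$, $\theta$ is a display, and $\mu$ is a special position or the symbol $\bot$. We impose two rules:
\begin{itemize}
\item if $\mu$ is a display, then $\mu=\theta$;
\item if $\mu=\rho_v$ with $v\in\{0,1\}$, then $f(u)\neq v$.
\end{itemize}

The \emph{indicator cells} are the following cells of special positions. Each is associated with a predicate of the setting.
\begin{center}
\begin{tabular}{ll}
$(\delta,c)$ for $\delta\in\{\delta_i,\delta_i'\}$ and $c\in\{0,1\}$: & $u_i=c$ and $\mu\ne\delta$;\\
$(\sigma,\delta)$ for a display $\delta$, used as a color: & $\theta=\delta$ and $\mu\neq\sigma$;\\
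$(s,\nu)$ for a register or counter $s$ and a new color $\nu$: & $\mu\notin\{\bot,s\}$.
\end{tabular}
\end{center}

Take a system of clauses on a set $W$ of wires whose solutions correspond to the settings. Let it have a wire for each of these predicates and a wire for $\mu\ne\bot$. Every wire gets four positions, its \emph{copies}, two of them called left and two right. A \emph{copy cell} is a cell $(p,c)$ with $p$ a copy and $c\in\{0,1\}$. Its \emph{type} is $c$ if $p$ is a left copy and $1-c$ if $p$ is a right copy.

The \emph{regular} cells are the indicator cells, the copy cells, the cells $(\tau_j,0)$ and $(\tau_j,1)$, and the cells $(\rho,\gamma)$, where $\rho$ is a register and the copy cell $\gamma$ is used as a color. Let $R$ be their number, and put
\[
R'=2(n+1)R,\qquad T=B+2R+R'+1.
\]
Put $B_\sigma=B$, and $B_p=0$ for all other positions $p$. We add a color $*$ and $T$ further colors. The first $T-B_p$ of these further colors form the pool of position $p$.

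An \emph{intended code} arises from a setting and has exactly one mine, which may take any color of its pool. Apart from the mine, copies show the values of their wires, the displays $\delta_i,\delta'_i$ show $u_i$, and the switch shows $\theta$. The mine, the registers, and the counters are as follows.
\begin{itemize}
\item If $\mu\neq\bot$, the mine is $\mu$. The registers and counters other than $\mu$ show $\nu$.
\item If $\mu=\bot$, the mine is an arbitrary copy $p$. If its wire has value $c$, then all registers show $(p,c)$, and both counters show the type of $(p,c)$.
\end{itemize}

\begin{lemma}
A history whose consistent codes are exactly the intended codes can be computed in polynomial time.
\end{lemma}

\begin{proof}
The guess $(*,\dots,*)$ with answer $0$ excludes $*$. Filling with $*$, we can then prescribe the score of any partial guess. We first exclude every cell that is neither regular nor in a pool.

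Write $[\gamma]$ for the indicator that $\gamma$ is true. For a copy cell $\gamma$ and a register $\rho$, put $\langle\gamma\rangle_\rho=[\gamma]+[(\rho,\gamma)]$. We prescribe the following equations, each of which involves at most one cell per position.
\begin{enumerate}
\item[(1)] $\langle(p,1)\rangle_\rho+\langle(p',0)\rangle_{\rho'}=1$, for all distinct copies $p,p'$ of a wire and all distinct registers $\rho,\rho'$.
\item[(2)] For each clause, the sum of its literals is $1$. The literal stating that a wire has value $c$ is written as $\langle(p,c)\rangle_\rho$ for a copy $p$ of that wire, with a different register for each literal.
\item[(3)] $[\gamma]+\langle(p,0)\rangle_\rho=1$ for each indicator cell $\gamma$. Here $p$ is a copy of the wire for its predicate, and $\rho$ is a register other than the position of $\gamma$.
\item[(4)] $[(\tau,j)]+\sum_{\gamma\text{ of type }j}[\gamma]=2|W|$ for each counter $\tau$ and $j\in\{0,1\}$.
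\item[(5)] $[(\tau_1,0)]+[(\tau_2,1)]+\langle(p,1)\rangle_{\rho_0}=1$, where $p$ is a copy of the wire for $\mu\ne\bot$.
\end{enumerate}
Every intended code satisfies these equations.

Conversely, consider a consistent code. Comparing instances of (1) shows that $\langle\gamma\rangle_\rho$ does not depend on $\rho$. It also shows that each wire has a value $c$ such that $\langle(p,c)\rangle=1$ and $\langle(p,1-c)\rangle=0$ for all its copies $p$. So either $p$ shows $c$ and no register shows a cell of $p$, or $p$ has no regular color and all registers show $(p,c)$. In the second case we say that $p$ is missing. At most one copy is missing, since a register has only one color.

By (2) the wire values form a setting, and by (3) the indicator cells agree with it. Each wire without a missing copy contributes exactly $2$ to the sum in (4). So a counter shows $j\in\{0,1\}$ if and only if a cell of type $j$ is missing. By (5), a copy is therefore missing if and only if $\mu=\bot$.

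In both cases, every position except the prescribed mine has its intended color. The mine has no regular color, so its color lies in its pool.
\end{proof}

\subsubsection{Correctness}

\begin{lemma}
If $\dt(f)\le B$, then Codebreaker can win within $T$ guesses.
\end{lemma}

\begin{proof}
Suppose first that he can test single regular cells and always gets the correct result. He follows a decision tree of depth at most $B$ that repeats no variable. To learn $u_i$, he tests $(\sigma,\delta_i)$.
\begin{itemize}
\item If this cell is false, then $\delta_i$ is not the mine, and he tests $(\delta_i,1)$.
\item If it is true, then no display $\delta'_j$ is the mine. He reads $u_i$ and all later input bits from these displays, without further tests at $\sigma$.
\end{itemize}
He thus learns $v=f(u)$, and knows that $\rho_v$ is not the mine. He tests all its regular cells. If it shows $(p,c)$, the mine is $p$. Otherwise no copy is the mine, and he learns $\mu$ by testing one copy of every wire. This procedure makes at most $R$ tests, and it tests the mine $p$ at most $B_p$ times.

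\emph{Stage 1.} In the actual game he runs this procedure with one guess per test. Every position that is not being tested receives its next untried pool color. He interprets a positive answer as ``true''. The procedure names a position $p^*$, which is arbitrary if the results are contradictory. Unless the color of the mine is tried at the mine during this stage, all results are correct and $p^*$ is the mine.

\emph{Stage 2.} Position $p^*$ continues to receive untried pool colors, of which there are enough because $T-B>R+R'$. At every other position, he tries each regular color and each of the first $R$ pool colors twice, with $*$ in the remaining positions. Position $p^*$ contributes to at most one of the two answers, so their minimum is the correct result. This stage takes at most $R'$ guesses.

\emph{Stage 3.} Suppose that a position other than $p^*$ has no regular color. Then it is the mine, so its color was tried in Stage~1 and has been identified in Stage~2. He tries all regular colors at $p^*$ with the other positions correct, and wins within $2R+R'$ guesses in total.

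Otherwise $p^*$ is the mine, and he knows all other positions. From the earlier answers he computes whether the color of $p^*$ has been tried there. If so, he wins with the next guess. If not, then Stage~1 was correct, and he tries the remaining pool colors at $p^*$ with the other positions correct. All but at most $B_{p^*}$ of his guesses have a new pool color at $p^*$. Since the pool has size $T-B_{p^*}$, he wins within $T$ guesses.
\end{proof}

\begin{lemma}
If $\dt(f)>B$, then Codebreaker cannot guarantee a win within $T$ guesses.
\end{lemma}

\begin{proof}
Call a display \emph{open} if its name has been tried at $\sigma$ in an earlier guess. Call a guess \emph{careful} if it satisfies two conditions:
\begin{itemize}
\item every position other than $\sigma$ and the open displays receives a color from its pool;
\item counting this guess, $\sigma$ has received a color outside its pool at most $B$ times.
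\end{itemize}
As long as all guesses are careful, at most $B$ displays are opened. Codemaker fixes their input bits by the tree adversary. She answers with the number of open displays at which the guess shows the fixed bit.

At any such time, let $p$ be a position other than an open display. There is an intended code with mine $p$ that agrees with the fixed bits and in which $\theta$ is not open. Indeed, if $p$ is a display, take $\theta=p$. Otherwise take any display that is not open, which exists because $B<2N$. For $p\in\{\rho_0,\rho_1\}$, use in addition that $f$ can still take both values. Such a code is consistent with all answers, provided the color of its mine has not been tried at $p$.

Suppose that one of the first $T$ guesses is not careful. The first such guess gives some position $p$, not an open display, its $(B_p+1)$st color outside the pool. Codemaker fixes a code as above with mine $p$, except for the color of the mine. From then on she answers according to this code, as if that color were never hit. In $T$ guesses, fewer than $T-B_p$ pool colors are tried at $p$. An untried one completes a consistent code that was not guessed.

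Suppose finally that all $T$ guesses are careful. Then none of them is an intended code, because each has pool colors at all copies. The first $T-1$ answers are consistent with a code whose mine is a copy, since the pool of a copy has $T$ colors. So Codebreaker does not win in this case either.
\end{proof}

This proves hardness for the black-peg game. To obtain $k=n$, add colors that the history excludes, or add positions whose colors the history fixes.

\subsection{Black and White Pegs}

White pegs allow Codebreaker to scan the pool in all positions at once. So the budgets of the individual positions are replaced by one common budget: every entry used to test a variable displaces a pool color. We first show that counting such tests is hard.

\begin{lemma}\label{lem:ident}
From the circuit for $f$ and the number $B$, one can compute in polynomial time a system of equations in $V$ Boolean variables and an integer $Q<V$ with the following properties. Each equation states that exactly one variable of some set is $1$, and the system has a solution. Moreover:
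\begin{enumerate}
\item[(a)] If $\dt(f)\le B$, then an unknown solution can be identified with $Q$ adaptive tests of single variables.
\item[(b)] If $\dt(f)>B$, then an adversary can answer any $Q$ tests so that at least two solutions remain.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a power of two $d$ of polynomial size such that $d\ge N'+2$, where $N'=N(1+\log d)$. Put
\[
J=Bd+N'+2,\qquad Q=Bd+J+N'=2J-2.
\]
The solutions will correspond to an input $u$, \emph{masks} $m_1,\dots,m_N\in[d]$, and a \emph{key} $\kappa\in[J]$. Take the clauses of the circuit for $f$, with output wire $o$, and add unconstrained wires for the binary digits of the masks. There are then $N'$ input wires.

For each wire $w$ we use a group of variables $X_{w,a,v,\kappa}$. Such a variable states that $w$ has value $a$, that $f(u)=v$, and that the key is $\kappa$. For $w=o$ we include only the variables with $a=v$. For each $i\in[N]$ we use a group of variables $Y_{i,a,m}$, stating that $u_i=a$ and $m_i=m$. In every group, exactly one variable is required to be $1$.

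Any statement about the value of one group is now a sum of variables, and so is its negation. Hence the clauses can be written as equations of the required form. So can any equivalence between statements about two different groups. We require that all $X$-groups have the same pair $(v,\kappa)$, and that each binary digit of the value of a $Y$-group equals the value of its wire. The solutions are then as claimed, and $V\ge2J>Q$.

(a) Follow a decision tree for $f$, learning $u_i$ from the $d$ variables $Y_{i,0,m}$. Knowing $v=f(u)$, find the key from the $J$ variables $X_{o,v,v,\kappa}$. Then test $X_{w,1,v,\kappa}$ for each of the $N'$ input wires $w$. These are at most $Q$ tests.

(b) The adversary answers $0$ to all $X$-tests, and to the first $d-1$ tests in each $Y$-group. At the $d$th test in group $i$, she fixes $m_i$ to a value that occurred in none of the earlier tests of this group. She also fixes $u_i$, by the tree adversary for the first $B$ bits and arbitrarily afterwards. From then on she answers this group truthfully. Every group that is not fixed still has an untested mask.

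Consider the situation after at most $Q$ tests. If at most $B$ bits are fixed, then $f$ can still take both values. At least $2J-Q=2$ pairs $(v,\kappa)$ occur in no $X$-test, and each of them extends to a consistent solution. If more than $B$ bits are fixed, then there were at most $Q-(B+1)d\le J-2$ tests of $X$-variables. So two keys are untested, and again two solutions remain.
\end{proof}

\subsubsection{The Construction}

Take $G$ disjoint instances of this system, and let $n=2^\ell$ be the smallest power of two larger than $2GV$. Choose $G$ of polynomial size such that
\begin{equation}\label{eq:G}
2^{G/(Q+1)}>(n+1)^{2\ell}.
\end{equation}
Each variable gets a pair of positions, one for its value and one for its negation. One further position is the mine, whose location is now public. All remaining positions have color $0$. The colors are $0$, $1$, $*$, and a pool of size
\[
(T-\ell)n+(n-1)-GQ,\qquad\text{where }T=GQ+2n+\ell.
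\]
Since $GQ<n/2$, the pool has more than $(T-\ell)n$ colors. An intended code consists of a solution of every instance and a pool color at the mine. It has $n_1=GV$ ones and $n_0=n-1-n_1$ zeros.

The history contains $(*,\dots,*)$ with no pegs. All other requirements have the form ``exactly $y$ positions of $I$ have color $c$'' with $c\in\{0,1\}$. This covers the pairs, the fixed positions, the absence of $0$ and $1$ at the mine, and the equations. For each requirement we include the guess with $c$ on $I$ and $*$ elsewhere. It is answered by $y$ black and $\min\{|I|,n_c\}-y$ white pegs.

The black pegs force the code to be intended, and every intended code produces these white pegs. By \eqref{eq:total}, the total number of pegs for a later guess reveals exactly whether the color of the mine occurs in it.

\subsubsection{Correctness}

\begin{lemma}\label{lem:end}
Suppose that only the color of the mine is unknown. If there are at most $n-1$ possible colors, then $\ell$ guesses suffice. If there are at least $n$, they do not.
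\end{lemma}

\begin{proof}
Suppose that there are at most $2^j-1$ possible colors, with $1\le j\le\ell$. If there is only one, guess the code. Otherwise put one of them at the mine, up to $2^{j-1}-1$ further ones at other positions, and $*$ elsewhere. The answer leaves at most $2^{j-1}-1$ colors. By induction, $j$ guesses suffice.

Conversely, set aside the color that a guess has at the mine. The other possible colors fall into two classes, according to whether they occur in the guess. The answer is constant on each class, and the guess is not the secret. Out of $2^j$ colors with $j\ge1$, one class keeps at least $2^{j-1}$. So after $\ell$ guesses, one of $n=2^\ell$ colors is still possible and its code has not been guessed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace} for the classic game]
Suppose that $\dt(f)\le B$. In each of his first $GQ$ guesses, Codebreaker tests one variable by putting color $1$ at its position. He follows Lemma~\ref{lem:ident}(a) for each instance, adding redundant tests if necessary. The other $n-1$ positions receive new pool colors.

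If the color of the mine occurs in one of these guesses, he has time to spare. He tests all variables directly and then tries the at most $n$ possible colors, using at most $2n$ further guesses.

Otherwise the black pegs gave the correct test results, and he knows everything except the color of the mine. Up to guess $T-\ell$, he now uses $n$ new pool colors per guess. If the color occurs in such a guess, the black pegs tell him whether it stands at the mine, so at most $n-1$ colors remain possible. If it never occurs, exactly $n-1$ colors remain, by the size of the pool. In both cases he wins within $T$ guesses by Lemma~\ref{lem:end}.

Now suppose that $\dt(f)>B$. Codemaker answers the first $T-\ell$ guesses as if the color of the mine did not occur in them. She treats every entry $0$ or $1$ in a pair of positions as a test of the corresponding variable. In each instance she follows Lemma~\ref{lem:ident}(b) for the first $Q$ tests, and afterwards she fixes a remaining solution.

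Let $h$ be the total number of tests in these guesses. At least $n-1+h-GQ\ge1$ pool colors have not occurred. So her answers are consistent, and the secret has not been guessed.

If $h>GQ$, then at least $n$ colors remain. She fixes a solution of every instance, and by Lemma~\ref{lem:end} the last $\ell$ guesses do not suffice.

If $h\le GQ$, then at most $GQ/(Q+1)$ instances received more than $Q$ tests. At least $G/(Q+1)$ instances therefore still have two solutions. By \eqref{eq:G}, more than $(n+1)^{2\ell}$ codes remain. With at most $(n+1)^2$ answers per guess, a strategy can guess at most $(n+1)^{2\ell}$ different codes within $\ell$ moves. So Codebreaker cannot guarantee a win.
\end{proof}

\end{document}
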